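\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\tF}{\mathrm{(F)}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcK}{\mathcal{K}}

\begin{document}

\title{A short proof of Reid's theorems on endomorphisms of profinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a profinite group with finitely many open subgroups of each index. Reid proved that every continuous endomorphism splits $G$ into a contracting normal subgroup and a complement on which it acts as an automorphism, and that the contracting part is pronilpotent if the endomorphism is injective with open image. We give short, self-contained proofs of both theorems. The second is reduced to the fact that, for an endomorphism of a finite group, the order of the kernel equals the index of the image. The same fact gives a direct proof that the contracting part is nilpotent, which was previously deduced from the structure theory of locally compact contraction groups.
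\end{abstract}

\section{Introduction}

Let $\phi$ be an endomorphism of a finite group. By Fitting's lemma, the group is the semidirect product of the kernel and the image of any sufficiently high power of $\phi$ (see for instance \cite{Bors}). This paper concerns the profinite counterpart of that decomposition, due to Reid \cite{Reid}. Homomorphisms of profinite groups are always taken to be continuous.

\begin{defn}A profinite group $G$ has \emph{type $\tF$} if, for each $n$, only finitely many of its open subgroups have index $n$. We write $I_n$ for the intersection of the open normal subgroups of index at most $n$; in a group of type $\tF$ it is open.\end{defn}

Every topologically finitely generated profinite group has type $\tF$ (\cite{RZ}, Proposition 2.5.1). For an endomorphism $\phi$ of $G$, the roles of the eventual kernel and the eventual image are played by
\[ \Con(\phi)=\{x\in G \mid \phi^j(x)\to 1 \text{ as } j\to\infty\}, \qquad \phi_+(G)=\bigcap_{j\ge 0}\phi^j(G). \]

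\paragraph{Example} For each prime $p$, let $U_p$ be the group of upper unitriangular $p\times p$ matrices over $\bZ_p$. The product $G=\prod_p U_p$ has type $\tF$. Let $\lambda_q$ multiply the $(i,j)$ entry of the $U_q$-coordinate by $q^{j-i}$ and fix the other coordinates. Then $\Con(\lambda_q)=U_q$ and $(\lambda_q)_+(G)=\prod_{p\ne q}U_p$.

\medskip
The first of the two main theorems of \cite{Reid} is the following.

\begin{thma}For every endomorphism $\phi$ of a profinite group $G$ of type $\tF$, the subgroups $\Con(\phi)$ and $\phi_+(G)$ are closed and $G=\Con(\phi)\rtimes\phi_+(G)$. Moreover, $\phi$ acts on $\phi_+(G)$ as an automorphism, and $\Con(\phi)\cap\phi^j(G)=\phi^j(\Con(\phi))$ for every $j\ge0$.\end{thma}

The second, which is the deeper one, restricts the structure of $\Con(\phi)$.

\begin{defn}An \emph{open self-embedding} of $G$ is an injective endomorphism with open image, and $\End_o(G)$ is the set of these. For $\Lambda\subseteq\End_o(G)$, let $O_\Lambda(G)$ be the closed subgroup generated by the groups $\Con(\lambda)$ with $\lambda\in\Lambda$.\end{defn}

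\begin{thmb}The following hold for every profinite group $G$ of type $\tF$ and every $\Lambda\subseteq\End_o(G)$.
\begin{enumerate}[(i)]
\item $O_\Lambda(G)$ is pronilpotent.
\item If the images $\lambda(G)$, $\lambda\in\Lambda$, form a base of identity neighbourhoods, then $O_\Lambda(G)=G$, and hence $G$ is pronilpotent.
\end{enumerate}\end{thmb}

These results have been applied to self-embeddings of discrete groups by van Limbeek \cite{vL}. The only earlier proof of Theorem B that we know is the original one, which has four stages. It first passes to $\Con(\phi)$, where type $\tF$ may fail, and introduces `regulating' sets of automorphisms as a substitute. It then constructs a subnormal series of iterated cores to show that a Frattini-type subgroup is open. Next it uses that subgroup to bound the factors of an equivariant version of the series $(I_n)$. Finally, it observes that factors of bounded order are all centralised by one open subgroup, into which a power of $\phi$ maps $\Con(\phi)$.

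We keep this last observation and remove the first three stages, by choosing a different series. If $K$ is a $\phi$-invariant open normal subgroup of $G$, then each factor of
\[ K\le\phi^{-1}(K)\le\phi^{-2}(K)\le\cdots \]
is the kernel of the endomorphism induced by $\phi$ on a finite quotient of $G$. Its order is therefore at most $|G:\phi(G)|$, and no further estimate is needed.

For Theorem A we use the idempotent $\lim\phi^{j!}$. This is a standard device in the theory of profinite semigroups (see \cite{KP}, Sections 5.4 and 5.5, and \cite{St}), and we claim no novelty for it. Fitting's lemma is also applied to the finite quotients of groups of type $\tF$ by Bar-On and Nikolov \cite{BN}, in the case of normal endomorphisms.

In the Example, $O_\Lambda(G)=G$ for $\Lambda=\{\lambda_q\mid q \text{ prime}\}$, so $O_\Lambda(G)$ need not be nilpotent. Reid asked whether each individual $\Con(\phi)$ is nilpotent when $G$ is finitely generated. Gl\"ockner and Willis (\cite{GW21}, Remark 4.8) showed that it is, by combining Reid's theorems with their structure theory \cite{GW10} and a fixed point theorem for actions on $\mathbb{F}_p(\!(t)\!)^d$. Beaumont \cite{Be} later shortened the proof of the fixed point theorem. The series above leads to a direct proof that needs none of this theory.

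\begin{thmc}If $G$ is a profinite group of type $\tF$ and $\phi\in\End_o(G)$, then $\Con(\phi)$ is nilpotent of class at most $\log_2|G:\phi(G)|$.\end{thmc}

In particular, the following result (\cite{Reid}, Corollary 1.4) no longer depends on \cite{GW10}.

\begin{cor}\label{abcor}A profinite group of type $\tF$ that is isomorphic to one of its proper open subgroups has an infinite abelian normal pro-$p$ subgroup for some prime $p$.\end{cor}

Theorems A and B are proved in full in Sections \ref{prelim} and \ref{main}, and Theorem C in Section \ref{nilp}. Reid also gives more technical versions of Theorems A and B (\cite{Reid}, Theorems 4.1 and 4.3), which we prove in Section \ref{general}. No result of \cite{Reid} is assumed.

\section{Preliminaries}\label{prelim}

Until Section \ref{general}, $G$ is a profinite group of type $\tF$ and $\phi$ is an endomorphism of $G$. We write $\phi^{-j}(K)$ for the preimage of $K$ under $\phi^j$, and $[A,B]$ for the closed subgroup generated by the commutators of elements of $A$ with elements of $B$. A subgroup $K$ is \emph{$\phi$-invariant} if $\phi(K)\le K$, and \emph{admissible} if it is open, normal and $\phi$-invariant.

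\begin{lem}\label{base}The subgroups $I_n$ are admissible and form a base of identity neighbourhoods. If $K$ is admissible, then $\phi^{-1}(K)$ is admissible and contains $K$.\end{lem}

\begin{proof}Let $L$ be an open normal subgroup of index at most $n$. Then $I_n\le L$, so the $I_n$ form a base. Since $G/\phi^{-1}(L)$ embeds in $G/L$, we also have $I_n\le\phi^{-1}(L)$. Intersecting over $L$ gives $\phi(I_n)\le I_n$. The last assertion follows from $\phi(\phi^{-1}(K))\le K\le\phi^{-1}(K)$.\end{proof}

The point of the next lemma is that $R$ does not depend on $K$.

\begin{lem}\label{key}If $\phi(G)$ is open, there is an open subgroup $R$ of $G$ such that $[R,\phi^{-1}(K)]\le K$ for every admissible $K$.\end{lem}

\begin{proof}Let $k=|G:\phi(G)|$ and $R=I_{k!}$. The endomorphism induced by $\phi$ on the finite group $G/K$ has image of index at most $k$, so its kernel $\phi^{-1}(K)/K$ has order at most $k$. The centraliser of this kernel in $G$ is therefore an open normal subgroup of index at most $k!$, and so contains $R$.\end{proof}

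\section{Main theorems}\label{main}

\begin{proof}[Proof of Theorem A]If $s$ belongs to a finite monoid, then $s^{a+b}=s^a$ for some $a,b\ge1$, so the sequence $(s^{j!})$ is eventually constant with idempotent value. Apply this to the endomorphism induced by $\phi$ on each $G/I_n$. In the inverse limit we obtain an idempotent endomorphism $e$ of $G$ that commutes with $\phi$ and, for each $n$, agrees with $\phi^{j!}$ modulo $I_n$ for all large $j$. Thus $G=N\rtimes H$, where $N=\ker e$ and $H=e(G)$ are closed and $\phi$-invariant.

Each $I_n$ contains some $\phi^{j!}(N)$, so
\begin{equation}\label{shrink}
\text{every identity neighbourhood contains $\phi^j(N)$ for all large $j$.}
\end{equation}
Hence $N\le\Con(\phi)$. The reverse inclusion holds because $e(x)=\lim\phi^{j!}(x)$.

For $h\in H$ we have $\phi^{j!}(h)\to h$. So $\phi$ is injective on $H$, and the closed subgroup $\phi(H)$ is dense in $H$; that is, $\phi$ restricts to an automorphism of $H$. It follows that $\phi^j(G)=\phi^j(N)\rtimes H$. This gives $N\cap\phi^j(G)=\phi^j(N)$ and, by (\ref{shrink}), $\phi_+(G)=H$.\end{proof}

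\begin{proof}[Proof of Theorem B](i) Let $\phi\in\Lambda$, let $N=\Con(\phi)$ and take $R$ from Lemma \ref{key}. Fix $n$ and put $K_i=\phi^{-i}(I_n)$. These subgroups are admissible, so $[R,K_{i+1}]\le K_i$ for all $i\ge0$. By (\ref{shrink}) we have $N\le K_j$ for some $j$. Hence the image of $R\cap N$ in $G/I_n$ is nilpotent of class at most $j$. As $n$ was arbitrary, $R\cap N$ is pronilpotent. By (\ref{shrink}) again, some power of the injective map $\phi$ embeds $N$ in $R\cap N$, so $N$ is pronilpotent.

The image of $O_\Lambda(G)$ in each $G/I_n$ is now a finite group generated by nilpotent normal subgroups, and such a group is nilpotent by Fitting's theorem.

(ii) Given $n$, choose $\lambda\in\Lambda$ with $\lambda(G)\le I_n$. Theorem A gives $G=\Con(\lambda)\lambda(G)\le O_\Lambda(G)I_n$. So the closed subgroup $O_\Lambda(G)$ is dense, and equals $G$.\end{proof}

\section{Nilpotency}\label{nilp}

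In this section $\phi\in\End_o(G)$ and $N=\Con(\phi)$. Let $\mcA$ be the set of closed $\phi$-invariant normal subgroups of $G$ contained in $N$. If $A\in\mcA$, then $[N,A]\in\mcA$ and $[N,A]\le A$. We first apply Lemma \ref{key} to the powers of $\phi$.

\begin{lem}\label{drop}If $A\in\mcA$ and $\phi^m(A)\le[N,A]$ for some $m\ge0$, then $A=1$.\end{lem}

\begin{proof}Lemma \ref{key}, applied to $\phi^{m+1}$, gives an open subgroup $R$ with $[R,\phi^{-(m+1)}(I_n)]\le I_n$ for all $n$. Choose $a$ with $\phi^a(N)\le R$, and fix $n$. If $j\ge a$ and $\phi^{j+m+1}(A)\le I_n$, then
\[ \phi^{j+m}(A)\le[\phi^j(N),\phi^j(A)]\le[R,\phi^{-(m+1)}(I_n)]\le I_n. \]
By (\ref{shrink}), $\phi^{j+m+1}(A)\le I_n$ for all large $j$, so descending induction on $j$ gives $\phi^{a+m}(A)\le I_n$. Since $a$ is independent of $n$, we get $\phi^{a+m}(A)=1$, and hence $A=1$.\end{proof}

For $A\in\mcA$, the subgroups $\phi^{-j}(A)\phi(G)$ increase with $j$ and contain the open subgroup $\phi(G)$, so they are eventually constant. Denote the eventual value by $S(A)$. Clearly $B\le A$ implies $S(B)\le S(A)$.

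\begin{lem}\label{sat}Let $A,B\in\mcA$ with $B\le A$ and $S(B)=S(A)$. Then $\phi^m(A)\le B$ for some $m$.\end{lem}

\begin{proof}There is $m$ such that $\phi^{-j}(A)\le\phi^{-j}(B)\phi(G)$ for all $j\ge m$. Applying $\phi^j$ gives $A\cap\phi^j(G)\le B\phi^{j+1}(G)$. As $B\le A$, this says that
\[ A\cap\phi^j(G)\le B\,(A\cap\phi^{j+1}(G)) \qquad (j\ge m). \]
Iterating, and using Theorem A, we obtain $\phi^m(A)\le B\,(A\cap\phi^j(G))\le B\phi^j(N)$ for all $j\ge m$. Since $B$ is closed, (\ref{shrink}) gives $\phi^m(A)\le B$.\end{proof}

\begin{proof}[Proof of Theorem C]Let $\gamma_1=N$ and $\gamma_{i+1}=[N,\gamma_i]$. By Lemmas \ref{drop} and \ref{sat}, $S(\gamma_{i+1})<S(\gamma_i)$ whenever $\gamma_i\ne1$. So if $\gamma_c\ne1$, then
\[ G\ge S(\gamma_1)>S(\gamma_2)>\dots>S(\gamma_{c+1})\ge\phi(G), \]
which forces $2^c\le|G:\phi(G)|$.\end{proof}

\begin{proof}[Proof of Corollary \ref{abcor}]Choose $\phi\in\End_o(G)$ with $\phi(G)\neq G$. Then $N\ne1$, since $G=N\phi(G)$. The last non-trivial term $\gamma_c$ is abelian and lies in $\mcA$. Any non-trivial Sylow subgroup $P$ of $\gamma_c$ is preserved by all endomorphisms of $\gamma_c$, so $P\in\mcA$. If $P$ were finite, then $\phi(P)=P$ by injectivity, contrary to (\ref{shrink}).\end{proof}

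\section{Stable and regulated endomorphisms}\label{general}

Now let $G$ be any profinite group. The definitions in this section are those of \cite{Reid}, Section 3.

\begin{defn}Let $\Omega$ be a set of automorphisms of $G$, and write $I_n^\Omega$ for the intersection of the $\Omega$-invariant open normal subgroups of index at most $n$. A set $\Lambda$ of endomorphisms is \emph{regulated} by $\Omega$ if $\lambda\Omega=\Omega\lambda$ for each $\lambda\in\Lambda$, and the $I_n^\Omega$ are open and form a base of identity neighbourhoods.\end{defn}

\begin{thm}Theorem B holds for every profinite group $G$ and every regulated set $\Lambda\subseteq\End_o(G)$. Theorems A and C hold for every $\phi$ in such a set.\end{thm}

\begin{proof}Let $\Omega$ regulate $\Lambda$. Replace $I_n$ by $I_n^\Omega$ throughout, and require admissible subgroups to be $\Omega$-invariant as well. Type $\tF$ was used only through Lemmas \ref{base} and \ref{key}, applied to elements of $\Lambda$ and their powers. So it suffices to check these lemmas when $\phi\Omega=\Omega\phi$.

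Let $L$ be an $\Omega$-invariant open normal subgroup and let $\omega\in\Omega$. Writing $\phi\omega=\omega'\phi$ with $\omega'\in\Omega$, we see that $\phi\omega(\phi^{-1}(L))\le\omega'(L)\le L$. Thus $\phi^{-1}(L)$ is $\Omega$-invariant, and the proof of Lemma \ref{base} applies. If $K$ is admissible, then $\omega$ maps each of $K$ and $\phi^{-1}(K)$ onto itself, as automorphisms preserve indices. So the centraliser of $\phi^{-1}(K)/K$ is $\Omega$-invariant, and the proof of Lemma \ref{key} applies.\end{proof}

The general form of Theorem A replaces the powers of $\phi$ by a semigroup.

\begin{defn}A non-empty semigroup $\Lambda$ of endomorphisms of $G$ is \emph{stable} if every identity neighbourhood contains a $\Lambda$-invariant open subgroup. Put $\Lambda_\cap(G)=\bigcap_{\lambda\in\Lambda}\lambda(G)$. An element $x$ lies in $\Con(\Lambda)$ if, for each identity neighbourhood $O$, there are $\xi_1,\dots,\xi_r\in\Lambda$ such that $\sigma(x)\in O$ for all $\sigma\in\Lambda\xi_1\cap\dots\cap\Lambda\xi_r$. We consider two conditions, each to hold for all $r$ and all $\xi_1,\dots,\xi_r\in\Lambda$:
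\begin{enumerate}[(I)]
\item $\Lambda\xi_1\cap\dots\cap\Lambda\xi_r\ne\emptyset$;
\item $\xi_1(G)\cap\dots\cap\xi_r(G)$ contains $\lambda(G)$ for some $\lambda\in\Lambda$.
\end{enumerate}\end{defn}

The subgroups $N_K$ below, and the comparison of their indices, come from Reid's proof. Taking $K$ normal and invariant shortens the argument, and his assumption that $G$ is countably based is not needed.

\begin{thm}Let $\Lambda$ be a stable semigroup of endomorphisms of $G$ satisfying \textup{(I)}, and put $N=\Con(\Lambda)$ and $H=\Lambda_\cap(G)$. Then $N$ is closed and normal, $N\cap H=1$, and each $\lambda\in\Lambda$ satisfies $G=N\lambda(G)$ and $N\cap\lambda(G)=\lambda(N)$. Consequently $\Lambda$ is stable on $N$ and $\Lambda_\cap(N)=1$.

If \textup{(II)} also holds, then $G=N\rtimes H$ and each $\lambda\in\Lambda$ acts on $H$ as an automorphism.\end{thm}

\begin{proof}Let $\mcK$ be the set of $\Lambda$-invariant open normal subgroups. If an open normal subgroup $W$ contains a $\Lambda$-invariant open subgroup, then so does $W\cap\bigcap_{\lambda}\lambda^{-1}(W)$, which therefore lies in $\mcK$. Hence $\mcK$ is a base of identity neighbourhoods.

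Fix $K\in\mcK$. The subgroups $\xi^{-1}(K)$, $\xi\in\Lambda$, contain $K$ and so are finite in number. Also $\sigma^{-1}(K)\ge\xi^{-1}(K)$ for $\sigma\in\Lambda\xi$. By (I), one of them, say $N_K=\sigma_K^{-1}(K)$, contains all the others. We have $N=\bigcap_{K\in\mcK}N_K$: one inclusion follows from (I), and the other from the fact that $\sigma(N_K)\le K$ for all $\sigma\in\Lambda\sigma_K$. So $N$ is closed and normal.

Let $\lambda\in\Lambda$. The subgroup $\lambda^{-1}(N_K)=(\sigma_K\lambda)^{-1}(K)$ lies in $N_K$ and has index at most $|G:N_K|$, so it equals $N_K$. Intersecting over $K$ gives $\lambda^{-1}(N)=N$, whence $N\cap\lambda(G)=\lambda(N)$. Moreover, $\lambda$ is injective on the finite group $G/N_K$, hence surjective, so every coset $gN_K$ meets $\lambda(G)$. The $N_K$ are directed downwards, so by compactness $gN$ meets $\lambda(G)$; that is, $G=N\lambda(G)$. Finally,
\[ N\cap H\le N\cap\sigma_K(G)=\sigma_K(N)\le K \]
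for every $K\in\mcK$, so $N\cap H=1$.

Assume (II). For $g\in G$, the closed sets $gN\cap\mu(G)$, $\mu\in\Lambda$, have the finite intersection property. So $gN$ meets $H$, and $G=N\rtimes H$. Similarly, for $h\in H$ the closed sets $\lambda^{-1}(h)\cap\mu(G)$ are non-empty, because $h\in\lambda\mu(G)$, and so have a common point. Thus $H\le\lambda(H)$. Since $\lambda^{-1}(N)=N$, the map $\lambda$ is injective on $H$ and $\lambda(H)\cap N=1$. Together with $G=NH$, this forces $\lambda(H)=H$.\end{proof}

\end{document}
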